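# The Williams Conjecture fails by a computation modulo 9

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the theorem of Kim and Roush that shift equivalent primitive matrices need not be strong shift equivalent. It uses one identity modulo 3 and a pair of $4\times 4$ matrices which are triangular modulo 9.

## 1. Introduction

A shift of finite type (SFT) is presented by a nonnegative integral matrix. Williams [12] showed that two SFTs are topologically conjugate exactly when their matrices are strong shift equivalent, and he conjectured that the more tractable relation of shift equivalence is enough. Kim and Roush disproved this, first for reducible matrices [5] and then for irreducible, indeed primitive, matrices [6]. We reprove the second result by showing that the primitive matrices

$$
A=\begin{pmatrix}1&1&0&0\\0&1&2&0\\0&0&1&1\\9&0&0&0\end{pmatrix},\qquad
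B=\begin{pmatrix}1&2&0&0\\0&1&1&0\\0&0&1&1\\9&0&0&0\end{pmatrix}
$$

are shift equivalent over $\mathbb Z^+$ and are not strong shift equivalent over $\mathbb Z^+$.

The strategy belongs to Kim and Roush and, independently, to Wagoner (see [6]). One attaches a number to each chain of elementary equivalences over $\mathbb Z$, and arranges that it vanishes on the relevant nonnegative chains and closed chains, but not on some chain from $A$ to $B$. In [6] this number comes from the sign-gyration theory of [3] and [7]. The closed chains are controlled by Wagoner's theorem on the fundamental group of his complex [10], and a $7\times7$ example is verified by machine from the units of a number field of degree seven. Wagoner [11] gave another proof through algebraic $K$-theory; both are surveyed in [4].

The recent preprint [1], on the decidability of conjugacy, gives primitive $4\times4$ counterexamples with fixed points and shows that no smaller size is possible. We have seen only excerpts of [1], and so cannot compare its matrices or their verification with ours. We claim no priority for the example, which may well be among those of [1].

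Our contribution is an elementary proof that can be checked entirely by hand. We write down the obstruction for period three in closed form and verify its cocycle identity directly (Section 3). Division by kernels replaces the homotopy theory (Section 4). No units have to be found, because modulo 9 the eigenvalue 1 of $A$ occurs three times and its three contributions cancel (Section 5). Beyond basic linear algebra, the only result we quote is the Perron–Frobenius theorem.

## 2. General background

Let $\Lambda$ be $\mathbb Z^+=\{0,1,2,\dots\}$, $\mathbb Z$ or $\mathbb Z/9$. Matrices act on row vectors. An *edge* over $\Lambda$ from $A$ to $B$ is a pair $(R,S)$ of rectangular matrices over $\Lambda$ with $A=RS$ and $B=SR$. Note that then $AR=RB$ and $SA=BS$, and that $\operatorname{tr}A^n=\operatorname{tr}B^n$ for all $n\ge1$. A *path* from $A_0$ to $A_m$ is a sequence of edges $(R_h,S_h)$ with

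$$A_{h-1}=R_hS_h,\qquad A_h=S_hR_h\qquad(1\le h\le m).$$

The $A_h$ are its *vertices*, and it is a *loop* at $A_0$ if $A_m=A_0$. Two matrices are *strong shift equivalent* over $\Lambda$ if a path over $\Lambda$ leads from one to the other. The direction is immaterial, since $(S,R)$ is an edge from $B$ to $A$.

Matrices $A$ and $B$ are *shift equivalent* over $\Lambda$ if, for some $\ell\ge1$ and some matrices $X,Y$ over $\Lambda$,

$$AX=XB,\qquad YA=BY,\qquad XY=A^\ell,\qquad YX=B^\ell .$$

The Williams Conjecture asserts that the two relations coincide over $\mathbb Z^+$.

A nonnegative matrix $A$ is *primitive* if one of its powers is strictly positive. Its SFT is then mixing, and in particular irreducible. By the Perron–Frobenius theorem, a primitive $A$ has an eigenvalue $\lambda>0$ such that $\lambda^{-n}A^n$ converges to a strictly positive matrix.

## 3. A cocycle for period three

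For an integer $r$ put $\delta(r)=(r^3-r)/3$, and apply $\delta$ to matrices entry by entry. A *triple* is a family $i=(i_0,i_1,i_2)$ of matrix indices, with subscripts read in $\mathbb Z/3$. In a nonconstant triple some entry occurs exactly once. Let $\theta(i)\in\mathbb Z/3$ be the position of the least such entry. For two triples $i,k$ put

$$
\varepsilon(i,k)=\begin{cases}
0&\text{if $i$ is constant,}\\
1&\text{if $k$ is constant and $i$ is not,}\\
\theta(i)-\theta(k)&\text{if neither is constant.}
\end{cases}
$$

The rotation $(i_a)\mapsto(i_{a+1})$ lowers $\theta$ by 1, and the reflection $(i_a)\mapsto(i_{c-a})$ replaces $\theta$ by $c-\theta$. In particular, $\varepsilon$ is unchanged when both triples are rotated. We write $\sum^*$ for a sum with one term for each orbit under simultaneous rotation of the triples involved.

*Definition* 3.1. For integral matrices $R$ and $S$ of sizes $n\times n'$ and $n'\times n$, define elements of $\mathbb Z/3$ by

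$$
E(R,S)={\sum_{i,k}}^{*}\ \varepsilon(i,k)\prod_{a\in\mathbb Z/3}R(i_a,k_a)\,S(k_a,i_{a+1}),
$$

$$
\gamma(R,S)=\operatorname{tr}\big(\delta(R)S\big)+E(R,S).
$$

The value of $\gamma$ on a path is the sum of its values on the edges.

Clearly $\gamma(R,0)=0$. Since $\delta(r)$ modulo 3 depends only on $r$ modulo 9, $\gamma$ is also defined for matrices over $\mathbb Z/9$.

Suppose that $R$ and $S$ are both block upper triangular, or both block lower triangular, for matching partitions of the indices. Let the diagonal blocks be $R',R''$ and $S',S''$ (empty blocks are allowed). A nonzero product in $E(R,S)$ follows the closed walk $i_0,k_0,i_1,k_1,i_2,k_2,i_0$, which cannot leave a block and return. The trace term also involves only the diagonal blocks. Hence

$$\gamma(R,S)=\gamma(R',S')+\gamma(R'',S'').\tag{3.1}$$

As $E$ vanishes on $1\times1$ matrices, it follows that for square upper triangular matrices over $\mathbb Z/9$,

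$$\gamma(R,S)=\sum_x\delta\big(R(x,x)\big)\,S(x,x).\tag{3.2}$$

**Cocycle Lemma 3.2.** *If $P,Q,T$ are matrices over $\mathbb Z$ or $\mathbb Z/9$ such that $PQT$ is defined and square, then*

$$\gamma(PQ,T)=\gamma(P,QT)+\gamma(Q,TP).$$

*Proof.* We may assume the matrices are integral. Collecting the trace terms, we must show that modulo 3,

$$E(P,QT)+E(Q,TP)-E(PQ,T)=\operatorname{tr}\Big(\big[\delta(PQ)-\delta(P)Q-P\delta(Q)\big]T\Big).\tag{3.3}$$

Expand the entries of $QT$, $TP$ and $PQ$ on the left. Rotation acts freely on the pairs of triples with $\varepsilon\ne0$, so the left side becomes $\sum^*_{i,j,k}e\,W$, where

$$e=\varepsilon(i,j)+\varepsilon(j,k)-\varepsilon(i,k),\qquad W=\prod_aP(i_a,j_a)\,Q(j_a,k_a)\,T(k_a,i_{a+1}).$$

Sort the terms according to exactly which of $i,j,k$ are constant. The definition of $\varepsilon$ gives $e=0$ except in the four cases below, in which $x,y,z$ denote the constant values.

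| constant triples | $e$ | $W$ |
|---|---|---|
| $i=x$ | $\theta(j)-\theta(k)$ | $\prod_a P(x,j_a)Q(j_a,k_a)T(k_a,x)$ |
| $k=z$ | $\theta(i)-\theta(j)$ | $\prod_a T(z,i_a)P(i_a,j_a)Q(j_a,z)$ |
| $j=y$ | $1-\theta(i)+\theta(k)$ | $\prod_a Q(y,k_a)T(k_a,i_{a+1})P(i_{a+1},y)$ |
| $i=x,\ k=z$ | $1$ | $T(z,x)^3\prod_a P(x,j_a)Q(j_a,z)$ |

In the first two cases, reflect all the triples by $a\mapsto-a$. In the third, reflect $k$ by $a\mapsto-a$ and $i$ by $a\mapsto2-a$. Each of these operations permutes the rotation orbits, preserves $W$ and changes the sign of $e$. So each of the first three cases contributes an element of $\mathbb Z/3$ equal to its own negative, that is, zero.

In the last case $j$ runs over the nonconstant triples, three to an orbit, and the contribution is

$$\sum_{x,z}\frac13\Big[\big((PQ)(x,z)\big)^3-\sum_yP(x,y)^3Q(y,z)^3\Big]\,T(z,x)^3 .$$

The bracket is the $(x,z)$ entry of $PQ+3\delta(PQ)-\big(P+3\delta(P)\big)\big(Q+3\delta(Q)\big)$. Since $T(z,x)^3\equiv T(z,x)$ modulo 3, this contribution equals the right side of (3.3). □

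## 4. The obstruction

We first see where nonnegativity enters.

**Lemma 4.1.** *If a path over $\mathbb Z^+$ has a vertex $A$ with $\operatorname{tr}A^3=\operatorname{tr}A$, then $\gamma$ vanishes on each of its edges.*

*Proof.* Let $(R,S)$ be an edge of the path and put $C=RS$. Then $\operatorname{tr}C^3=\operatorname{tr}C$, so both inequalities in

$$\operatorname{tr}C\le\sum_xC(x,x)^3\le\operatorname{tr}C^3$$

are equalities. The first gives $C(x,x)\le1$ for all $x$. Hence for all $x,z$, either $S(z,x)=0$ or $R(x,z)\in\{0,1\}$, and so $\operatorname{tr}(\delta(R)S)=0$.

The two sides of the second inequality differ by the sum of the products $\prod_aR(i_a,k_a)S(k_a,i_{a+1})$ over all $k$ and all nonconstant $i$. These products are nonnegative, so they are all zero, and $E(R,S)=0$. □

The next two lemmas let us simplify a loop without changing its value.

**Lemma 4.2.** *Given a loop over $\mathbb Z$ or $\mathbb Z/9$, let $U_h$ be an invertible matrix of the same size as $A_h$ over the same ring, with $U_m=U_0$. Replacing each edge $(R_h,S_h)$ by $(U_{h-1}R_hU_h^{-1},\,U_hS_hU_{h-1}^{-1})$, and thus each vertex $A_h$ by $U_hA_hU_h^{-1}$, does not change the value of $\gamma$ on the loop.*

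*Proof.* Write $R,S,U,V$ for $R_h,S_h,U_{h-1},U_h$. Apply the Cocycle Lemma to $\gamma(UR,SU^{-1})$ with each of the factorizations $(URV^{-1})\cdot V$ and $U\cdot R$ of its first argument. This gives

$$\gamma(URV^{-1},VSU^{-1})+\gamma(V,A_hV^{-1})=\gamma(U,A_{h-1}U^{-1})+\gamma(R,S).$$

On summing around the loop, the terms $\gamma(U_h,A_hU_h^{-1})$ cancel. □

**Reduction Lemma 4.3.** *Suppose $\det A\ne0$. For every loop over $\mathbb Z$ at $A$ there is a loop over $\mathbb Z$ at $A$, with the same value of $\gamma$, whose vertices all have the same characteristic polynomial as $A$.*

*Proof.* If all the vertices are nonsingular, then the $R_h$ are square and nonsingular. The vertices are then similar over $\mathbb Q$, and there is nothing to prove.

Otherwise let $K_h$ be the group of integral row vectors killed by $A_h$. It is a direct summand, because the quotient by it is torsion free. We have $K_{h-1}R_h\subset K_h$ and $K_hS_h\subset K_{h-1}$. By Lemma 4.2 we may pass to bases beginning with bases of the $K_h$, keeping the standard basis at $A_0=A_m=A$. Then

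$$R_h=\begin{pmatrix}R_h'&0\\ *&R_h''\end{pmatrix},\qquad S_h=\begin{pmatrix}S_h'&0\\ *&S_h''\end{pmatrix},\qquad R_h'S_h'=0,\quad S_h'R_h'=0 .$$

The kernel of $S'_h$ is also a direct summand, so there is an integral projection $P$ onto it. Then $R_h'P=R_h'$ and $PS_h'=0$, and the Cocycle Lemma gives

$$\gamma(R_h',S_h')=\gamma(R_h'P,S_h')=\gamma(R_h',0)+\gamma(P,0)=0.$$

The edges $(R_h'',S_h'')$ form a loop at $A$, and by (3.1) it has the same value as the given loop. The total size of its vertices is smaller, so we finish by induction. □

## 5. The counterexample

Let $A$ and $B$ be the matrices of the introduction. Their graphs are strongly connected and have cycles of length one, so both are primitive. We shall verify the following:

1. $\operatorname{tr}A^3=\operatorname{tr}A$;
2. there is an edge $(R,S)$ over $\mathbb Z$ from $A$ to $B$ with $\gamma(R,S)=1$;
3. $\gamma$ vanishes on every loop over $\mathbb Z$ at $A$;
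4. $A$ and $B$ are shift equivalent over $\mathbb Z^+$.

By (1) and Lemma 4.1, a path over $\mathbb Z^+$ from $B$ to $A$ would have value 0. Preceded by the edge in (2), it would form a loop at $A$ of value 1, contrary to (3). So the four statements prove the theorem of Kim and Roush, in the following form.

**Theorem 5.1.** *The primitive matrices $A$ and $B$ are shift equivalent over $\mathbb Z^+$ but not strong shift equivalent over $\mathbb Z^+$.*

*Proof of* (1). The simple cycles in the graph of $A$ have length 1 or 4, and the diagonal of $A$ is $(1,1,1,0)$. Both traces are therefore 3.

*Proof of* (2). Put

$$
R=\begin{pmatrix}5&6&3&1\\9&10&6&2\\9&9&5&2\\18&18&9&3\end{pmatrix},\qquad
S=\begin{pmatrix}2&-1&0&0\\0&1&-1&0\\0&0&2&-1\\-9&0&0&3\end{pmatrix}.
$$

Then $RS=A$ and $SR=B$. Modulo 9, $R$ and $S$ are upper triangular, with diagonals $(5,1,5,3)$ and $(2,1,2,3)$. By (3.2),

$$\gamma(R,S)=40\cdot2+0\cdot1+40\cdot2+8\cdot3\equiv1\pmod 3 .$$

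*Proof of* (3). By the Reduction Lemma we may assume that every vertex $A_h$ of the loop has the characteristic polynomial of $A$, namely

$$t(t-1)^3-18 .$$

From now on we work over $\mathbb Z/9$, where $A_h(A_h-I)^3=0$ by the Cayley–Hamilton theorem. The polynomials $t$ and $(t-1)^3$ generate the unit ideal, so

$$(\mathbb Z/9)^4=N_h\oplus L_h,\qquad N_h=\ker A_h,\quad L_h=\ker(A_h-I)^3,$$

and $A_h$ is invertible on $L_h$. The maps $R_h:L_{h-1}\to L_h$ and $S_h:L_h\to L_{h-1}$ have invertible composites in both orders. Thus $R_h$ is an isomorphism from $L_{h-1}$ to $L_h$ carrying $A_{h-1}$ to $A_h$. The summands $N_{h-1}$ and $N_h$ then have the same cardinality. They are free, as direct summands of $(\mathbb Z/9)^4$, so they too are isomorphic, and the matrices act on them as zero. Hence all the $A_h$ are similar over $\mathbb Z/9$.

By Lemma 4.2 we may therefore assume that every vertex equals $A$. Then $R_h$ and $S_h$ commute with $A$. Modulo 9, $A$ is upper bidiagonal, with diagonal $(1,1,1,0)$ and with units on the superdiagonal. So for $v=(1,0,0,0)$, the vectors $v,vA,vA^2,vA^3$ form a basis. A matrix commuting with $A$ is determined by its value on $v$, and is consequently a polynomial in $A$.

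It follows that $R_h$ and $S_h$ are upper triangular, with diagonals of the form $(r,r,r,r_0)$ and $(s,s,s,s_0)$. By (3.2),

$$\gamma(R_h,S_h)=3\,\delta(r)s+\delta(r_0)s_0=\delta(r_0)s_0 .$$

Since $R_hS_h=A$, we have $r_0s_0=0$ in $\mathbb Z/9$. So either $3$ divides $s_0$, or $r_0=0$. In both cases $\gamma(R_h,S_h)=0$.

*Proof of* (4). The Perron eigenvalue $\lambda$ of $A$ satisfies $\lambda(\lambda-1)^3=18<3\cdot2^3$, so $\lambda<3$. Therefore $\lambda^{-n}(3I-A)A^n$ converges to the strictly positive matrix $(3-\lambda)\lim\lambda^{-n}A^n$. The matrix $S$ in (2) is $3I-A$ with its second row halved, so $SA^n$ is positive for large $n$. For such $n$, the matrices $X=R$ and $Y=SA^n$ give a shift equivalence over $\mathbb Z^+$ with $\ell=n+1$. □

## 6. Remarks

1. Definition 3.1 is modelled on the gyration number of Boyle and Krieger [3] for orbits of length three, in the relative form of [7] and [6]. The function $\theta$ marks a point on an orbit, and $\varepsilon$ measures how far an elementary conjugacy moves the mark. Our proof does not rely on any identification of $\gamma$ with the function $\mathrm{sgc}_3$ of [6]. Up to sign, $\delta$ is the familiar Fermat quotient operator, and (3.3) says that $E$ makes up for the failure of the Leibniz rule for $\delta$ on matrices.

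2. Lemma 3.2 says that $\gamma$ vanishes around the triangles of Wagoner [9]. It is the counterpart of the Cocycle Lemma of [6], which is due to Boyle and is deduced there from the action of conjugacies on periodic points. The idea of working modulo an integer also appears in that lemma. Dividing out kernels is a standard device in the study of shift equivalence over $\mathbb Z$ (compare [2], [13]), and the proof of (4) is the usual positivity argument of Parry and Williams [8].

3. Period three has two advantages over period two. The reflections in Lemma 3.2 force cancellation because 3 is odd. Also, Lemma 4.1 tolerates fixed points, which allows $A$ to be triangular modulo 9 with a nonzero diagonal.

4. The SFT of $A$ is not conjugate to its inverse, which is presented by the transpose of $A$. Indeed, let $C$ be $B$ with the entry 9 replaced by 1, and let $D=\operatorname{diag}(1,1,1,9)$. Then $DC=B$, while $CD$ is the transpose of $A$ with the indices 1 and 3 exchanged. Two of the matrices in [1] are likewise not strong shift equivalent to their transposes.
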